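\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\nt}{\natural}

\begin{document}

\title[Affineness of Noetherian Hopf algebras]
{A Noetherian Hopf algebra is countably generated, and is affine unless its coradical is exceptional}
\author{Claude}
\date{Autonomous unpublished manuscript}

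\begin{abstract}
Wu and Zhang asked whether every Noetherian Hopf algebra $H$ over a field is affine. Call a simple subcoalgebra $C$ of $H$ \emph{exceptional} if the algebra generated by $C$ contains a free algebra of rank two and the Hopf algebra generated by $C$ has simple comodules of unbounded dimension. We prove that $H$ is affine if and only if its exceptional simple subcoalgebras lie in an affine subalgebra, and that it suffices to check this inside any one term of a descending series of adjoint Hopf subalgebras. This strengthens both the Hopf coradical criterion of Jia and Zhang and the theorem of Huang, Tang, Wang and Zhang on Hopf algebras without free subalgebras. In particular, $H$ is affine if its simple comodules have bounded dimension. We also show that $H$ is affine if its Hopf coradical has a non-zero integral.

With no extra hypothesis, we prove that $H$ has countable dimension. The main tool is a criterion, obtained from the theory of non-commutative rank, for a weakly finite Hopf algebra to be faithfully flat over a subbialgebra. The Wu--Zhang question in full generality is not settled here.
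\end{abstract}

\maketitle

\section*{Introduction}

Let $\K$ be any field. A $\K$-algebra is \textit{affine} when finitely many elements generate it. A Noetherian algebra need not be affine, or even countably generated, as the field $\K(t)$ shows for uncountable $\K$. Hopf algebras appear to behave better. Molnar \cite{Mo1975} proved that the commutative Noetherian ones are affine, and Wu and Zhang raised the general problem.

\medskip
\noindent
\textbf{Question \cite{WZ2003}}.
\textit{Must a Noetherian Hopf algebra be affine?}
\medskip

There are two lines of progress. The first concerns the coalgebra structure. Goodearl and Zhang \cite{GZ2017} treated locally affine Hopf algebras that are faithfully flat over their Hopf subalgebras, which includes the pointed case. Jia and Zhang \cite{JZ2026} proved that a Noetherian Hopf algebra is affine if and only if its Hopf coradical is affine, and deduced affineness under the dual Chevalley property.

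The second line concerns the ring structure. Sciandra \cite{Sc2026} proved that a Noetherian Hopf algebra has a bijective antipode. Using this, Huang, Tang, Wang and Zhang \cite{HTWZ2026} showed that a Noetherian Hopf algebra with no free subalgebra of rank two is affine, which settles the PI case and the case of finite Gelfand--Kirillov dimension. They also allow certain free subalgebras when the prime radical is completely prime \cite[Example 4.3]{HTWZ2026}. Free subalgebras do occur in Noetherian Hopf algebras, already in polycyclic group algebras.

In this paper we join the two lines. We show that the problem can be studied one simple subcoalgebra at a time, and that free subalgebras matter only when they arise from a single simple subcoalgebra. Call a simple subcoalgebra $C$ of $H$ \textit{exceptional} if both of the following hold:
\begin{itemize}
\item the subalgebra generated by $C$ contains a free algebra of rank two;
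\item the subalgebra generated by all $S^{i}(C)$, $i\in\mathbb{Z}$, has simple subcoalgebras of unbounded dimension.
\end{itemize}
Let $H_{\ad}$ be the subalgebra generated by the spaces $CS(C)$ and $S(C)C$, with $C$ running over the simple subcoalgebras. It is a Hopf subalgebra of the Hopf coradical, and it equals $\K$ when $H$ is pointed. Put
\[
H^{(0)}:=H,\qquad H^{(n+1)}:=(H^{(n)})_{\ad}.
\]

The paper is arranged as follows. Section~\ref{sec:1} collects background material. In Section~\ref{sec:2}, we attach a matrix over $H$ to each linear map between comodules, and use non-commutative rank to find invertible matrices among them. In Section~\ref{sec:3}, we call a subbialgebra $B$ \textit{closed} if every square matrix over $B$ that is invertible over $H$ is invertible over $B$, and we prove the following.

\medskip
\noindent
\textbf{Theorem A.} (Theorem~\ref{thm:closed}, Corollary~\ref{cor:glue})\ \
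\textit{Let $H$ be a weakly finite Hopf algebra with bijective antipode. Then $H$ is faithfully flat over a subbialgebra $B$ if and only if $B$ is closed, if and only if $B$ equals its dominion. Any family of such subbialgebras generates another one.}
\medskip

Section~\ref{sec:4} produces several families of closed subbialgebras. In Section~\ref{sec:5}, we obtain two finiteness properties of all Noetherian Hopf algebras.

\medskip
\noindent
\textbf{Theorem B.} (Theorems~\ref{thm:countable} and \ref{thm:relative})\ \
\textit{Let $H$ be a left or right Noetherian Hopf algebra over $\K$. Then $H$ has countable dimension. For every $n$, it is generated as an algebra by $H^{(n)}$ and finitely many elements.}
\medskip

The main result is proved in Section~\ref{sec:6}.

\medskip
\noindent
\textbf{Theorem C.} (Theorem~\ref{thm:main})\ \
\textit{Let $H$ be a left or right Noetherian Hopf algebra over $\K$, and fix $n\ge 0$. The following are equivalent:}
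\begin{itemize}
\item[(a)] \textit{$H$ is affine;}
\item[(b)] \textit{some affine subalgebra of $H$ contains all exceptional simple subcoalgebras of $H^{(n)}$;}
\item[(c)] \textit{each exceptional simple subcoalgebra of $H^{(n)}$ lies in an affine subbialgebra of $H$ that satisfies the left or the right strong rank condition.}
\end{itemize}
\medskip

Already for $n=0$, condition (b) holds whenever the Hopf coradical is affine, and it is vacuous whenever $H$ has no free subalgebra of rank two. So Theorem~C contains the affineness criteria of both \cite{JZ2026} and \cite[Theorem 0.2]{HTWZ2026}, and its proof uses neither. In Section~\ref{sec:7}, we draw concrete consequences.

\medskip
\noindent
\textbf{Theorem D.} (Theorem~\ref{thm:applications})\ \
\textit{Let $H$ be a left or right Noetherian Hopf algebra over $\K$. Suppose that $H$, or more generally some $H^{(n)}$, has one of the following properties:}
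\begin{itemize}
\item[(a)] \textit{no simple subcoalgebra generates an algebra containing a free algebra of rank two;}
\item[(b)] \textit{the simple comodules have bounded dimension;}
\item[(c)] \textit{the Hopf coradical has a non-zero integral.}
\end{itemize}
\textit{Then $H$ is affine. If $H$ itself has the property, then $H$ is faithfully flat over all its Hopf subalgebras, and these are Noetherian and affine.}
\medskip

We do not answer the Wu--Zhang question completely. What remains is the case of a Hopf algebra that is the closure of one exceptional simple subcoalgebra (Corollary~\ref{cor:reduction}).

Several ideas are borrowed. Lemma~\ref{lem:free} is Skryabin's freeness argument \cite{Sk2007}, adapted to our notation. The use of a coideal of common denominators in Lemma~\ref{lem:src} follows \cite[Proposition 3.2]{Sc2026} and \cite[Lemma 3.1]{HTWZ2026}. Lemma~\ref{lem:nofree} rests on Jategaonkar's theorem \cite{Ja1969} and is in the spirit of Irving and Small \cite{IS1983}. The series $H^{(n)}$ is modelled on the adjoint subcategories of Gelaki and Nikshych \cite{GN2008}. The passage from faithful flatness to a chain condition on Hopf subalgebras is the one used in \cite{GZ2017}.

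\section{Preliminaries}\label{sec:1}

\subsection{Hopf algebras and comodules}

Let $H$ be a Hopf algebra with coproduct $\Delta$, counit $\epsilon$ and bijective antipode $S$. A Hopf subalgebra is a subbialgebra stable under $S$. We write $B^{+}=B\cap\ker\epsilon$, and $\langle\,\cdot\,\rangle$ for the subalgebra generated by a subset. The \textit{Hopf coradical} $H_{[0]}$ is the subalgebra generated by the coradical.

A \textit{comodule} is a finite-dimensional right $H$-comodule, unless it is the underlying comodule of a Hopf module. We multiply elements of the spaces $\Hom(U,W)\otimes H$ as matrices over $H$, and apply $S$ to them entrywise. The coaction of a comodule $U$ has the form $e\mapsto u(e\otimes 1)$ with $u\in\End(U)\otimes H$. We call $u$ the \textit{matrix} of $U$, and always denote it by the corresponding lower-case letter. With $\top$ denoting the transpose, the antipode axioms give
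\begin{equation}\label{eq:inverses}
u^{-1}=S(u),\qquad (u^{\top})^{-1}=S^{-1}(u)^{\top},\qquad (S(u)^{\top})^{-1}=S^{2}(u)^{\top}.
\end{equation}

The entries of $u$ span a subcoalgebra $C(U)$. For a subcoalgebra $B$, we call $U$ a \textit{$B$-comodule} if $C(U)\subseteq B$. We shall use these standard facts.
\begin{itemize}
\item $C(U\otimes W)=C(U)C(W)$. Moreover, $C(U)\subseteq C(W)$ if and only if $U$ is a subquotient of some $W^{n}$.
\item The simple subcoalgebras are the $C(U)$ with $U$ simple, and $\dim U\le\dim C(U)\le(\dim U)^{2}$.
\item The dual space of a comodule $X$ is a comodule ${}^{*}X$ with matrix $S^{-1}(x)^{\top}$, and it is simple if $X$ is. Evaluation $X\otimes{}^{*}X\to\K$ is colinear. Hence a non-zero colinear map $U\to W\otimes X$ gives a non-zero colinear map $U\otimes{}^{*}X\to W$.
\end{itemize}

For a subbialgebra $B$, a \textit{Hopf module} over $B$ is a right $B$-module $M$ with a right $H$-coaction such that the action $M\otimes B\to M$ is colinear. Examples are $H/B$ and $U\otimes B$ for a comodule $U$. Hopf module morphisms $U\otimes B\to M$ are the same as colinear maps $U\to M$.

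The following result allows us to say simply ``Noetherian''.

\begin{lemma}\cite[Theorem 6.1, Corollary 6.2]{Sc2026}\label{lem:Sc}
A left or right Noetherian Hopf algebra has a bijective antipode and is Noetherian on both sides.
\end{lemma}

\subsection{Rank conditions}

A ring $R$ is \textit{weakly finite} if $ab=1$ implies $ba=1$ in every $M_{n}(R)$. It satisfies the \textit{right strong rank condition} if for each $n\times(n+1)$ matrix $a$ over $R$ there is a non-zero column $\xi\in R^{n+1}$ with $a\xi=0$. The left condition is symmetric. Non-zero right Noetherian rings have both of the properties just defined \cite[\S1]{La1999}.

\begin{lemma}\label{lem:nofree}
Let $R$ be a non-zero algebra with the ascending chain condition on left annihilators, for instance a subalgebra of a Noetherian algebra. If $R$ contains no free algebra of rank two, then it satisfies the right strong rank condition.
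\end{lemma}

\begin{proof}
Write $\ell(\cdot)$ for left annihilators. Suppose first that $R$ is prime. Choose $x\ne0$ with $\ell(x)$ maximal. Put $R_{1}=\K+Rx$ and $I=\{p\in R_{1}\mid xp=0\}$. For every $p\in R_{1}$ there is $p'\in R$ with $xp=p'x$, so $I$ is an ideal of $R_{1}$. If $xpq=0$ and $xq\neq0$, then $p'\in\ell(xq)=\ell(x)$, so $xp=0$. Thus $E=R_{1}/I$ is a domain. It contains no free algebra of rank two, so it is an Ore domain by \cite{Ja1969}.

Both $Rx$ and $xR_{1}\cong E$ are right $E$-modules. The right annihilator of $xR$ is zero because $R$ is prime. Right annihilators satisfy the descending chain condition, so some finite subset $\{xs_{1},\dots,xs_{m}\}$ has zero right annihilator. Then $v\mapsto(xs_{i}v)_{i}$ embeds $Rx$ in $E^{m}$, and $Rx$ has finite positive rank over $E$. Hence an $n\times(n+1)$ matrix over $R$ has a non-zero kernel on $(Rx)^{n+1}$.

In general, choose a non-zero ideal $J$ with $P=\ell(J)$ maximal. If $I_{1}I_{2}\subseteq P$ for ideals $I_{1},I_{2}$ with $I_{2}\not\subseteq P$, then $I_{1}\subseteq\ell(I_{2}J)=P$. So $P$ is prime. The left annihilator in $R/P$ of the image of a set $Z$ is $\ell(ZJ)/P$, so the first case applies to $R/P$. Given $a$, we get a column $\xi\not\equiv0$ with $a\xi\equiv0$ modulo $P$. Then $\xi j\neq0$ for some $j\in J$, and $a\xi j=0$.
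\end{proof}

We also need the basic theorem on non-commutative rank. For a space $Y$ of linear maps and a subspace $V$ of their domain, put $YV=\sum_{f\in Y}f(V)$.

\begin{lemma}\cite{FR2004,IQS2018}\label{lem:ncrank}
Let $Y$ be a space of linear maps between two $n$-dimensional vector spaces, and let $c$ be the maximum of $\dim V-\dim YV$ over all subspaces $V$ of the domain. Then for some $d\ge1$ the space $Y\otimes M_{d}(\K)$ contains a map of rank $d(n-c)$.
\end{lemma}

The case of a finite field follows from that of its algebraic closure. Indeed, the smallest subspace attaining $c$ is unique, hence defined over $\K$, and a finite extension of $\K$ embeds in a matrix algebra over $\K$.

\section{Linear Maps between Comodules}\label{sec:2}

In Sections~\ref{sec:2}--\ref{sec:4}, $H$ is a weakly finite Hopf algebra with bijective antipode, and $B$ is a subbialgebra. Note that $H^{\op}$ is again such a Hopf algebra, with antipode $S^{-1}$.

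\begin{definition}
For comodules $U,W$ and a linear map $f\colon U\to W$, put
\[
f^{\nt}:=w^{-1}fu\in\Hom(U,W)\otimes H.
\]
We call $f$ a \textit{$B$-map} if $f^{\nt}$ has entries in $B$, and we write $[U,W]_{B}$ for the space of $B$-maps. A subspace $Y\subseteq\Hom(U,W)$ is \textit{stable} if $f^{\nt}\in Y\otimes H$ for all $f\in Y$.
\end{definition}

Clearly $(gf)^{\nt}=g^{\nt}f^{\nt}$, and $f^{\nt}=f$ when $f$ is colinear. So comodules and $B$-maps form an additive category containing the colinear maps. We write
\begin{itemize}
\item $U\preceq_{B}W$ if there is an injective $B$-map $U\to W^{n}$ for some $n$;
\item $U\sim_{B}W$ if $U^{a}$ and $W^{b}$ are isomorphic in this category for some $a,b\ge1$.
\end{itemize}
Both relations are transitive.

\begin{lemma}\label{lem:basic}
Let $U,W$ be comodules.
\begin{itemize}
\item[(a)] Write $f^{\nt}=\sum f_{(0)}\otimes f_{(-1)}$. Then $f\mapsto\sum f_{(-1)}\otimes f_{(0)}$ is a left coaction of $H$ on $\Hom(U,W)$, and the entries of $f^{\nt}$ span a right coideal. If $f$ is a $B$-map, then $f^{\nt}\in[U,W]_{B}\otimes B$.
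\item[(b)] The assignment $f\mapsto f^{\nt}$ is a bijection from $[U,W]_{B}$ to the space of Hopf module morphisms $U\otimes B\to W\otimes B$.
\item[(c)] If $Y$ is stable, then $YU$ and $\bigcap_{f\in Y}\ker f$ are subcomodules.
\item[(d)] $U\preceq_{B}W$ if and only if $U$ embeds in $W\otimes X$ for some $B$-comodule $X$. If $U$ is simple, this is equivalent to $[U,W]_{B}\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the subscripts $1,2$ place the entries of a matrix in the first or second factor of $H\otimes H$. Then $\Delta(u)=u_{1}u_{2}$, so $m=f^{\nt}$ satisfies
\begin{equation}\label{eq:delta}
\Delta(m)=w_{2}^{-1}m_{1}u_{2}.
\end{equation}
This gives the first two claims of (a). If $f^{\nt}=\sum f_{i}\otimes b_{i}$ with linearly independent $b_{i}\in B$, then \eqref{eq:delta} and $\Delta(B)\subseteq B\otimes B$ show that each $f_{i}$ is a $B$-map.

(b) Equation \eqref{eq:delta} says exactly that $m\colon U\to W\otimes B$ is colinear. If it holds, applying $\epsilon$ to the first factor gives $m=\epsilon(m)^{\nt}$.

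(c) From $S(w)f=f^{\nt}u^{-1}$ we get $S(w)(YU)\subseteq YU\otimes H$, and applying $S^{-1}$ shows that $YU$ is a subcomodule. For the common kernel, use $fu=wf^{\nt}$.

(d) If $f\colon U\to W^{n}$ is an injective $B$-map, then $f^{\nt}$ embeds $U$ in $(W\otimes B)^{n}$. Conversely, let $X$ be a $B$-comodule. The identity map $W\otimes X\to W^{\dim X}$ is a $B$-map, because its $\nt$ is $\id_{W}\otimes x$. The last claim follows from (a) and (c).
\end{proof}

The next lemma supplies invertible matrices. It is the basis of everything that follows.

\begin{lemma}\label{lem:blowup}
Let $U,W$ be non-zero comodules and let $Y\subseteq\Hom(U,W)$ be stable. Assume one of the following:
\begin{itemize}
\item[(i)] $U$ is simple and $YU=W$;
\item[(ii)] $W$ is simple and $\bigcap_{f\in Y}\ker f=0$.
\end{itemize}
Then for some $a,b\ge1$ there is a bijective map $U^{a}\to W^{b}$ with all components in $Y$. In particular, this holds if $U,W$ are simple and $Y\neq0$.
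\end{lemma}

\begin{proof}
Put $p=\dim W$ and $q=\dim U$. Apply Lemma~\ref{lem:ncrank} to the space of maps $U^{p}\to W^{q}$ with components in $Y$. Enlarging a subspace of $U^{p}$ to $V^{p}$, where $V$ is spanned by its components, does not change its image. Hence $c=p\dim V-q\dim V'$ for some subspace $V\subseteq U$, where $V'=YV$. With $a=dp$ and $b=dq$, we obtain a map $f\colon U^{a}\to W^{b}$ with components in $Y$ and
\[
r:=\rank f=d(pq-c)=a\dim(U/V)+b\dim V'.
\]
Suppose that $c>0$. Then $f$ is neither injective nor surjective.

Let $u,w$ now denote the matrices of $U^{a},W^{b}$. Let $\pi\colon U^{a}\to(U/V)^{a}$ be the projection and $\iota\colon V'^{\,b}\to W^{b}$ the inclusion. Since $Y$ is stable, $f^{\nt}$ maps $V^{a}\otimes H$ into $V'^{\,b}\otimes H$. So there are matrices $P_{0},Q_{0}$ over $H$ with
\[
f^{\nt}=\iota Q_{0}+P_{0}\pi=PQ,\qquad P=\begin{pmatrix}\iota&P_{0}\end{pmatrix},\quad Q=\begin{pmatrix}Q_{0}\\ \pi\end{pmatrix}.
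\]
Thus $f=(wP)(Qu^{-1})$ factors through $H^{r}$. Choose scalar matrices $\alpha,\beta$ with $\alpha f\beta=1_{r}$. By weak finiteness, the $r\times r$ matrices $\alpha wP$ and $Qu^{-1}\beta$ are invertible.

\smallskip
\noindent\textit{Case} (i). Take $0\ne v\in\ker f$. Then $Qu^{-1}v=0$, so $\pi S(u)v=0$, and therefore $\pi uv=0$. Hence the components of $v$ generate a subcomodule contained in $V$. This forces $V=U$, $V'=W$ and $c=0$.

\smallskip
\noindent\textit{Case} (ii). Take a functional $\varphi\neq0$ with $\varphi f=0$. Then $\varphi wP=0$, so $\varphi w\iota=0$. Hence $\varphi$ kills the subcomodule generated by $V'^{\,b}$. This forces $V'=0$, $V=0$ and $c=0$.

\smallskip
Both cases contradict $c>0$. So $c=0$ and $f$ is bijective.
\end{proof}

\begin{lemma}\label{lem:free}
Let $T$ be a simple comodule and $A=[T,T]_{B}$. Then some $T^{r}$, $r\ge1$, is a free left $A$-module, and some $(T^{*})^{r}$, $r\ge 1$, is a free right $A$-module. Consequently, every injective $B$-map $T^{a}\to T^{b}$ has a left inverse that is a $B$-map.
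\end{lemma}

\begin{proof}
If $I\ne0$ is a stable ideal of $A$, then Lemma~\ref{lem:blowup} gives a bijective element of some $M_{a}(I)$. It is a unit of the finite-dimensional algebra $M_{a}(A)$, so $I=A$.

Choose a maximal ideal $P$ of $A$ for which the ratio of the length $n$ of $T/PT$ to the length $r$ of $A/P$ is largest. By Nakayama's lemma, $M=T^{r}$ has $n$ generators $e_{1},\dots,e_{n}$, and they form a basis of $M/PM$ over $A/P$. Let $I$ be the ideal generated by the coefficients of all relations $\sum a_{i}e_{i}=0$. Then $I\subseteq P$, and $M/IM$ is free of rank $n$ over $A/I$.

Let $m$ be the matrix of $M$, and put $\tilde e_{i}=m^{-1}e_{i}$ in the left $A\otimes H$-module $M\otimes H$. We have $a^{\nt}\tilde e_{i}=m^{-1}ae_{i}$ for $a\in A$. So the submodule generated by the $\tilde e_{i}$ contains the columns of $S(m)$. It is therefore all of $M\otimes H$, since $S(m)^{\top}$ is invertible.

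The ring $(A/I)\otimes H$ embeds in a matrix ring over $H$, so it is weakly finite. Hence the $\tilde e_{i}$ form a basis of $(M/IM)\otimes H$ over this ring. A relation $\sum a_{i}e_{i}=0$ gives $\sum a_{i}^{\nt}\tilde e_{i}=0$, whence $a_{i}^{\nt}\in I\otimes H$. Thus $I$ is a proper stable ideal. So $I=0$ and $M$ is free.

For $T^{*}$ the proof is the same, with generators $\varphi_{i}$ of $(T^{*})^{r}$ and the elements $\varphi_{i}m$. One uses $(\varphi_{i}m)a^{\nt}=(\varphi_{i}a)m$ and the invertibility of $m^{\top}$.

Finally, let $f\in M_{b\times a}(A)$ be injective on $T^{a}$. Then right multiplication by $f$ maps $(T^{*})^{b}$ onto $(T^{*})^{a}$. By freeness it maps $A^{b}$ onto $A^{a}$, so $f$ has a left inverse over $A$.
\end{proof}

\begin{definition}
A simple comodule $T$ is \textit{$B$-reversible} if $U\preceq_{B}T$ implies $T\preceq_{B}U$ for every simple comodule $U$.
\end{definition}

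\begin{lemma}\label{lem:reversible}
Let $T$ be $B$-reversible and let $X$ be a $B$-comodule. Then $W\sim_{B}T$ for every non-zero subquotient $W$ of $T\otimes X$.
\end{lemma}

\begin{proof}
Let $0\neq W\preceq_{B}T$, and let $U\subseteq W$ be a simple subcomodule. Lemma~\ref{lem:blowup} gives bijective $B$-maps $U^{a}\to T^{b}$ and $T^{b}\to U^{a}$, with the same $a,b$ after passing to multiples. Their composite is a unit of the finite-dimensional algebra $[T^{b},T^{b}]_{B}$. So $U^{a}\cong T^{b}$ in the category of $B$-maps.

Compose the inclusion $\iota\colon U^{a}\to W^{a}$ with an injective $B$-map into a power of $T$. By Lemma~\ref{lem:free}, the composite has a left inverse. Hence $p\iota=\id$ for some $B$-map $p$. Write $\id-\iota p=s\pi$, where $\pi\colon W^{a}\to(W/U)^{a}$ is the projection and $s$ is linear. Since $s^{\nt}\pi=(\id-\iota p)^{\nt}$ and $\pi$ is surjective, $s$ is a $B$-map. Therefore
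\[
W^{a}\cong U^{a}\oplus(W/U)^{a}
\]
in the category of $B$-maps. In particular $W/U\preceq_{B}T$. By induction on the length, $W$ and all its non-zero quotients are $\sim_{B}T$. This applies to every non-zero subcomodule $W$ of $T\otimes X$, by Lemma~\ref{lem:basic}(d).
\end{proof}

\section{Closed Subbialgebras and Faithful Flatness}\label{sec:3}

In this section, we show that faithful flatness over $B$ can be tested on simple comodules.

\begin{definition}
A subbialgebra $B$ is \textit{closed} in $H$ if every square matrix over $B$ that is invertible over $H$ has its inverse over $B$. The \textit{closure} $\overline{C}$ of a subcoalgebra $C$ is the intersection of all closed subbialgebras containing $C$.
\end{definition}

The closure is closed. By \eqref{eq:inverses}, a closed subbialgebra is stable under $S$ and $S^{-1}$. Closedness is transitive in towers. Transposing matrices shows that $B$ is closed in $H$ if and only if $B^{\op}$ is closed in $H^{\op}$.

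\begin{theorem}\label{thm:closed}
Let $H$ be a weakly finite Hopf algebra with bijective antipode. For a subbialgebra $B$, the following are equivalent:
\begin{itemize}
\item[(a)] $B$ is closed;
\item[(b)] the inverse of every bijective $B$-map is a $B$-map;
\item[(c)] every simple comodule is $B$-reversible;
\item[(d)] $H/B$ is a projective right $B$-module;
\item[(e)] $H$ is a faithfully flat right $B$-module;
\item[(f)] $B$ equals its dominion $\{h\in H\mid h\otimes1=1\otimes h\text{ in }H\otimes_{B}H\}$.
\end{itemize}
In this case the left-handed forms of \textup{(d)} and \textup{(e)} also hold, and every non-zero Hopf module $M$ over $B$ is a projective $B$-module with $M\ne MB^{+}$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) holds because $(f^{-1})^{\nt}=(f^{\nt})^{-1}$, and (b)$\Rightarrow$(c) follows from Lemma~\ref{lem:blowup}.

(c)$\Rightarrow$(d). We first show that $S^{-1}(B)\subseteq B$. Let $X$ be a simple $B$-comodule. Every linear map $f\colon\K\to{}^{*}X$ is a $B$-map, since $f^{\nt}=x^{\top}f$. So ${}^{*}X\preceq_{B}\K$ by (c), which means that ${}^{*}X$ is a $B$-comodule. Thus $x^{\top}$ is invertible over $B$. For an arbitrary $B$-comodule $X$, the matrix $x^{\top}$ is block triangular in a suitable basis, with diagonal blocks of the kind just treated. So its inverse $S^{-1}(x)^{\top}$ has entries in $B$, as required.

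Next, let $M=(T\otimes B)/N$ be a Hopf module generated by a simple subcomodule $T$. Put $A=[T,T]_{B}$, and consider the right ideal
\[
J=\{a\in A\mid a^{\nt}(T\otimes B)\subseteq N\}.
\]
Let $W\ne0$ be a finite-dimensional subcomodule of $N$. Then $W\sim_{B}T$ by Lemma~\ref{lem:reversible}. By Lemma~\ref{lem:basic}(b), the Hopf module $W\otimes B$ is a direct summand of a power of $T\otimes B$. So $W$ lies in the sum of the images of the morphisms $T\otimes B\to N$. This proves $N=J^{\nt}(T\otimes B)$.

By Lemma~\ref{lem:free} we have $T^{r}\cong A^{n}$ for some $r,n\geq1$. Hence, as right $B$-modules,
\[
M^{r}\cong\bigl((A\otimes B)/J^{\nt}(A\otimes B)\bigr)^{n}.
\]
The map $a\otimes b\mapsto a^{\nt}b$ is a $B$-module automorphism of $A\otimes B$, with inverse $a\otimes b\mapsto\sum a_{(0)}\otimes S^{-1}(a_{(-1)})b$. It sends $J\otimes B$ onto $J^{\nt}B=J^{\nt}A^{\nt}B=J^{\nt}(A\otimes B)$. So $M^{r}\cong((A/J)\otimes B)^{n}$ is free. In particular, $M$ is projective and $M\ne MB^{+}$.

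Every non-zero Hopf module contains a simple subcomodule. So it has a continuous well-ordered filtration with factors of the type just considered, and as a $B$-module it is the direct sum of these factors. This proves the assertion on Hopf modules, and (d) is the case $M=H/B$.

(d)$\Rightarrow$(e) holds because $H\cong B\oplus H/B$, and (e)$\Rightarrow$(f) is the usual faithfully flat descent.

(f)$\Rightarrow$(a). If a matrix $a$ over $B$ has inverse $b$ over $H$, then in $H\otimes_{B}H$
\[
b_{il}\otimes1=\sum_{j,k}b_{ij}\otimes a_{jk}b_{kl}=\sum_{j,k}b_{ij}a_{jk}\otimes b_{kl}=1\otimes b_{il}.
\]

The left-handed statements follow by passing to $H^{\op}$.
\end{proof}

\begin{remark}
Some finiteness hypothesis on $H$ is needed. A finite-dimensional Hopf subalgebra is always closed, but Skryabin \cite{Sk2025b} showed that flatness over it can fail. For the general relation between dominions and flatness, see \cite{Sk2025a}.
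\end{remark}

The advantage of condition (c) is that it can be checked on generators.

\begin{corollary}\label{cor:glue}
Let $K$ be the subalgebra generated by a family of closed subbialgebras $K_{i}$. Let $V$ be a subcoalgebra, possibly zero, whose coradical lies in $K$. Then $B=\langle K,V\rangle$ is closed.
\end{corollary}

\begin{proof}
Let $\mathcal{X}$ be the class of $B$-comodules $X$ such that, for every simple $T$, all composition factors of $T\otimes X$ are $\sim_{B}T$. This class is closed under subquotients, extensions and tensor products. It contains the $K_{i}$-comodules, by Theorem~\ref{thm:closed} and Lemma~\ref{lem:reversible}.

Every $K$-comodule is a subquotient of a direct sum of tensor products of $K_{i}$-comodules, so it lies in $\mathcal{X}$. The composition factors of a $V$-comodule are $K$-comodules, so the $V$-comodules lie in $\mathcal{X}$ too. It follows in the same way that $\mathcal{X}$ contains all $B$-comodules. By Lemma~\ref{lem:basic}(d), every simple comodule is $B$-reversible.
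\end{proof}

\section{Families of Closed Subbialgebras}\label{sec:4}

In this section, we control the closure under several different hypotheses. We begin with the strong rank condition.

\begin{lemma}\label{lem:src}
If $B$ satisfies the right strong rank condition, then $\overline{B}=BS(B)$. If it satisfies the left one, then $\overline{B}=S^{-1}(B)B$. In either case $\overline{B}$ is affine when $B$ is.
\end{lemma}

\begin{proof}
Passing to $H^{\op}$, it suffices to treat the right-hand case. Let $R$ be the set of entries of the matrices $a^{-1}$, where $a$ runs over the square matrices over $B$ that are invertible over $H$. This rational closure is a subalgebra containing $B$ \cite[Theorem 7.1.2]{Co2006}. It contains $S(B)$ by \eqref{eq:inverses}.

Taking block diagonal sums, any matrix over $R$ can be written as $m=\alpha a^{-1}\beta$ with $\alpha,\beta$ scalar and $a$ as above. If $m$ is invertible over $H$, then so is $\left(\begin{smallmatrix}a&\beta\\ \alpha&0\end{smallmatrix}\right)$, and $-m^{-1}$ is a corner of its inverse. So $m^{-1}$ has entries in $R$.

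Let $K$ be the sum of all right coideals contained in $R$. It is a subalgebra containing the subcoalgebra $BS(B)$. We claim that $K=BS(B)$.

Let $Z\subseteq R$ be a non-zero finite-dimensional right coideal, and write a basis of $Z$ as a column $\alpha a^{-1}\beta$. The strong rank condition gives a non-zero solution $(\xi,y)$ over $B$ of $a\xi=\beta y$. Then $y\ne0$, and $\alpha a^{-1}\beta y=\alpha\xi$ has entries in $B$. So $D=\{y\in B\mid Zy\subseteq B\}$ is non-zero. For $y\in D$ and $z\in Z$,
\[
\sum zy_{(1)}\otimes y_{(2)}=\sum\bigl(1\otimes S^{-1}(z_{(2)})\bigr)\Delta(z_{(1)}y)\in B\otimes H.
\]
Hence $\Delta(D)\subseteq D\otimes B$, and we can choose $y\in D$ with $\epsilon(y)=1$. Then $z=\sum zy_{(1)}S(y_{(2)})\in BS(B)$, which proves the claim.

Thus $K$ is a subbialgebra, and clearly $K\subseteq\overline{B}$. If $f$ is a bijective $K$-map, then the entries of $(f^{-1})^{\nt}=(f^{\nt})^{-1}$ lie in $R$ and span a right coideal. So they lie in $K$, and $K$ is closed by Theorem~\ref{thm:closed}(b).
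\end{proof}

The next two lemmas make no assumption on the ring structure of $B$.

\begin{lemma}\label{lem:bounded}
Suppose that $B$ is stable under $S$ or under $S^{-1}$, and that the simple $B$-comodules have bounded dimension. Then $B$ is closed.
\end{lemma}

\begin{proof}
Passing to $H^{\op}$ if necessary, we assume $S^{-1}(B)\subseteq B$. Fix a simple comodule $U_{0}$, and let $\mathcal{S}$ be the class of simple comodules $U\preceq_{B}U_{0}$. Each such $U$ embeds in $U_{0}\otimes X$ for a $B$-comodule $X$. Filtering $X$, we may take $X$ simple. So the dimensions in $\mathcal{S}$ are bounded, and the function
\[
\gamma(T)=\max_{W\in\mathcal{S}}\ \frac{\dim[W,T]_{B}}{\dim W\cdot\dim T}>0\qquad(T\in\mathcal{S})
\]
is well defined and takes finitely many values. Choose $T\in\mathcal{S}$ with $\gamma(T)$ minimal. We show that $T$ is $B$-reversible.

Let $U\preceq_{B}T$ be simple. Then $U\in\mathcal{S}$, and Lemma~\ref{lem:blowup} gives a bijective $B$-map $f\colon U^{a}\to T^{b}$. Choose $W\in\mathcal{S}$ attaining $\gamma(U)$. Since $a\dim U=b\dim T$ and $\gamma(U)\ge\gamma(T)$, we have
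\[
\dim[W,U^{a}]_{B}=\gamma(U)\dim W\cdot a\dim U\ \ge\ \gamma(T)\dim W\cdot b\dim T\ \ge\ \dim[W,T^{b}]_{B}.
\]
So composition with $f$, which is injective, maps $[W,U^{a}]_{B}$ onto $[W,T^{b}]_{B}$. Put $g=f^{-1}$. Then $gy$ is a $B$-map for every $y\in[W,T^{b}]_{B}$.

By Lemma~\ref{lem:basic}(a), $y=\sum(y_{(0)})^{\nt}S^{-1}(y_{(-1)})$ with $y_{(0)}\in[W,T^{b}]_{B}$ and $y_{(-1)}\in B$. Therefore
\[
g^{\nt}y=\sum(gy_{(0)})^{\nt}S^{-1}(y_{(-1)})
\]
has entries in $B$. The images of the maps $y$ span $T^{b}$, because $T$ is simple and $[W,T]_{B}\neq0$. Hence $g$ is a $B$-map and $T\preceq_{B}U$.

Finally, $T$ embeds in $U_{0}\otimes X$ for some $B$-comodule $X$. So $U_{0}$ is a quotient of $T\otimes{}^{*}X$, and ${}^{*}X$ is a $B$-comodule. By Lemma~\ref{lem:reversible} we get $U_{0}\sim_{B}T$, so $U_{0}$ is $B$-reversible as well. Now apply Theorem~\ref{thm:closed}.
\end{proof}

Let $L$ be a Hopf algebra with a non-zero integral. We recall the following from \cite{Su1971} and \cite[Chapters 3 and 5]{DNR2001}. Every Hopf subalgebra of $L$ has a non-zero integral. The left and right rational parts of $L^{*}$ coincide and form a dense ideal $L^{*\rat}$ of $L^{*}$. This ideal is a free right $L$-module of rank one for the action $(\varphi\cdot h)(l)=\varphi(hl)$.

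\begin{lemma}\label{lem:integral}
Suppose that $H$ has a non-zero integral and that $B$ is stable under $S$ or under $S^{-1}$. Then $B$ is closed.
\end{lemma}

\begin{proof}
We may assume $S(B)\subseteq B$, since $H^{\op}$ also has a non-zero integral. For $\varphi\in H^{*\rat}$ vanishing on $B$, put $E_{\varphi}(h)=(\varphi\cdot h)|_{B}$. Rational functionals restrict to rational functionals on a subcoalgebra. So $E_{\varphi}$ is a right $B$-module map $H/B\to B^{*\rat}\cong B$.

These maps have no common kernel. Indeed, let $h\notin B$. Choose $\psi\in H^{*}$ with $\psi(B)=0$ and $\psi(h)\ne0$, and choose $e\in H^{*\rat}$ equal to $\epsilon$ on a finite-dimensional subcoalgebra containing $h$. Then $\varphi=\psi e$ is rational and vanishes on $B$, and $E_{\varphi}(h)(1)=\psi(h)\neq0$.

Now let a matrix $a$ over $B$ have inverse $b$ over $H$. Applying $E_{\varphi}$ entrywise to $ba=1$ gives $E_{\varphi}(b)a=0$, an equation of matrices over $B$. Hence $E_{\varphi}(b)=0$ for all $\varphi$, and $b$ has entries in $B$.
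\end{proof}

These two lemmas lead to affine closures as follows.

\begin{lemma}\label{lem:shift}
Let $C$ be a finite-dimensional subcoalgebra. If $\langle S^{i}(C)\mid i\ge0\rangle$ and $\langle S^{i}(C)\mid i\le0\rangle$ are both closed, then $\overline{C}$ is affine.
\end{lemma}

\begin{proof}
The first algebra equals $\overline{C}$. The second is stable under $S$, so $S(C)\subseteq\langle S^{-m}(C),\dots,C\rangle$ for some $m$. Applying $S^{m}$ gives $S^{m+1}(C)\subseteq\langle C,\dots,S^{m}(C)\rangle$. So $\langle C,\dots,S^{m}(C)\rangle$ is stable under $S$, and it equals $\overline{C}$.
\end{proof}

We end with the adjoint subalgebra. Since $S$ permutes the simple subcoalgebras, $H_{\ad}$ is a subbialgebra stable under $S$ and $S^{-1}$.

\begin{lemma}\label{lem:adjoint}
If $H_{\ad}\subseteq B$ and $S^{-1}(B)\subseteq B$, then $B$ is closed. In particular, $H_{\ad}$ and $H_{[0]}$ are closed, and so is $\langle H_{\ad},C,S^{-1}(C)\rangle$ for every simple subcoalgebra $C$.
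\end{lemma}

\begin{proof}
Let $U\preceq_{B}T$ with $U,T$ simple. Then $T$ is a quotient of $U\otimes{}^{*}X$ for a $B$-comodule $X$, so $C(T)\subseteq C(U)B$. For any linear map $g\colon T\to U$, the entries of $g^{\nt}=S(u)gt$ lie in $S(C(U))C(U)B\subseteq B$. So $T\preceq_{B}U$, and $B$ is closed by Theorem~\ref{thm:closed}.

For the last claim, note that $1\in S^{-1}(C)C$. Hence $S^{-2}(C)\subseteq S^{-2}(C)S^{-1}(C)C\subseteq H_{\ad}C$, and $\langle H_{\ad},C,S^{-1}(C)\rangle$ is stable under $S^{-1}$.
\end{proof}

\section{Finiteness Properties of Noetherian Hopf Algebras}\label{sec:5}

From now on, $H$ is a Noetherian Hopf algebra. It is weakly finite, and its antipode is bijective by Lemma~\ref{lem:Sc}. So Sections~\ref{sec:2}--\ref{sec:4} apply to it.

\begin{lemma}\label{lem:acc}
The closed subbialgebras of $H$ are Noetherian Hopf algebras, and they satisfy the ascending chain condition. In particular, $H=\overline{V}$ for some finite-dimensional subcoalgebra $V$.
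\end{lemma}

\begin{proof}
Let $K$ be closed. By Theorem~\ref{thm:closed}, $K$ is a direct summand of the right $K$-module $H$. So $HJ\cap K=J$ for every left ideal $J$ of $K$, and $K$ is Noetherian.

For the chain condition, it suffices to show that closed subbialgebras $K\subseteq K'$ with $HK^{+}=HK'^{+}$ are equal. The Hopf module $H/K'$ is projective over $K$, so $M=K'/K$ is a direct summand of the right $K$-module $H/K$. From $K'\subseteq K+HK^{+}$ we get $M\subseteq(H/K)K^{+}$, and hence $M=MK^{+}$. Thus $M=0$ by Theorem~\ref{thm:closed}.

The last claim follows because $H$ is the directed union of the closures $\overline{V}$.
\end{proof}

To bound the dimension of $H$, we need a uniform version of the strong rank condition.

\begin{lemma}\label{lem:uniform}
Let $V\subseteq H$ be a finite-dimensional subspace and $n\ge1$. There is a finite-dimensional subspace $V'\subseteq H$ such that every $n\times(n+1)$ matrix over $V$ annihilates a non-zero column with entries in $V'$.
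\end{lemma}

\begin{proof}
These matrices form a space $\K^{N}$, which is Noetherian in the Zariski topology. Let $Z\subseteq\K^{N}$ be non-empty and closed, and let $\mathcal{O}$ be the algebra of polynomial functions on $Z$. The ring $H\otimes\mathcal{O}$ is Noetherian by the Hilbert basis theorem. So the generic matrix, whose entries lie in $V\otimes\mathcal{O}$, annihilates a non-zero column $\xi$ over $H\otimes\mathcal{O}$.

The entries of $\xi$ lie in $V_{Z}\otimes\mathcal{O}$ for some finite-dimensional $V_{Z}\subseteq H$. Evaluating $\xi$ gives a non-zero solution over $V_{Z}$ for every matrix in $Z$ outside a proper closed subset. Starting from $Z=\K^{N}$ and repeating with that subset, we reach the empty set in finitely many steps. Let $V'$ be the sum of the spaces $V_{Z}$ obtained.
\end{proof}

\begin{theorem}\label{thm:countable}
A left or right Noetherian Hopf algebra over $\K$ has countable dimension.
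\end{theorem}

\begin{proof}
By Lemma~\ref{lem:acc}, $H=\overline{V_{1}}$ for a finite-dimensional subcoalgebra $V_{1}$ containing $1$. Given $V_{m}$, choose a finite-dimensional subcoalgebra $V_{m+1}$ that contains $V_{m}V_{m}$ and the spaces provided by Lemma~\ref{lem:uniform} for $V=V_{m}$ and all $n\le m$. Then $B=\bigcup_{m}V_{m}$ is a subbialgebra of countable dimension, and it satisfies the right strong rank condition. By Lemma~\ref{lem:src}, $H=\overline{B}=BS(B)$.
\end{proof}

Countably generated algebras over an uncountable field satisfy the Nullstellensatz \cite[9.1.7, 9.1.8]{MR2001}. This gives the following.

\begin{corollary}
A Noetherian Hopf algebra over an uncountable field $\K$ is a Jacobson ring, and the endomorphism ring of each of its simple modules is algebraic over $\K$.
\end{corollary}

\begin{theorem}\label{thm:relative}
Let $H$ be a left or right Noetherian Hopf algebra over $\K$. For every $n\geq0$, the Hopf subalgebra $H^{(n)}$ is closed and Noetherian, and $H$ is generated as an algebra by $H^{(n)}$ and finitely many elements.
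\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:adjoint} and \ref{lem:acc}, $H_{\ad}$ is closed and Noetherian. For a finite-dimensional subcoalgebra $V$ with coradical $V_{0}$, the algebra $\langle H_{\ad},V,S^{-1}(V_{0})\rangle$ is closed, by Lemma~\ref{lem:adjoint} and Corollary~\ref{cor:glue}. These algebras form a directed family with union $H$, so one of them equals $H$ by Lemma~\ref{lem:acc}. This proves the case $n=1$, and the general case follows by induction.
\end{proof}

\section{A Noetherian Hopf Algebra is Affine Unless Its Coradical is Exceptional}\label{sec:6}

In this section, we prove the main theorem. We first reduce affineness to a property of individual simple subcoalgebras. Call a simple subcoalgebra $C$ of $H$ \textit{controlled} if $\overline{C}$ is contained in an affine subalgebra of $H$.

\begin{lemma}\label{lem:controlled}
A simple subcoalgebra $C$ is controlled if it is not exceptional, or if it lies in an affine subbialgebra satisfying the left or the right strong rank condition.
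\end{lemma}

\begin{proof}
The second case follows from Lemma~\ref{lem:src}. Suppose that $C$ is not exceptional. If $\langle C\rangle$ contains no free algebra of rank two, then it satisfies the right strong rank condition by Lemma~\ref{lem:nofree}, and we are in the second case. Otherwise the simple subcoalgebras of $\langle S^{i}(C)\mid i\in\mathbb{Z}\rangle$ have bounded dimension. Then Lemmas~\ref{lem:bounded} and \ref{lem:shift} show that $\overline{C}$ is affine.
\end{proof}

\begin{proposition}\label{prop:local}
Suppose that, for some $n$, an affine subalgebra of $H$ contains all simple subcoalgebras of $H^{(n)}$ that are not controlled. Then $H$ is affine.
\end{proposition}

\begin{proof}
The subalgebras $\langle\overline{C_{1}},\dots,\overline{C_{r}}\rangle$, with all $C_{i}$ controlled, are closed by Corollary~\ref{cor:glue}. By Lemma~\ref{lem:acc} there is a largest one. It contains every controlled simple subcoalgebra, and it lies in an affine subalgebra.

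Together with the hypothesis, this shows that the coradical of $H^{(n)}$ lies in an affine subalgebra $R$. That coradical is stable under $S$, so $H^{(n+1)}\subseteq R$. By Theorem~\ref{thm:relative}, $H$ is generated by $R$ and finitely many elements.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a left or right Noetherian Hopf algebra over $\K$, and fix $n\ge 0$. The following are equivalent:
\begin{itemize}
\item[(a)] $H$ is affine;
\item[(b)] some affine subalgebra of $H$ contains all exceptional simple subcoalgebras of $H^{(n)}$;
\item[(c)] each exceptional simple subcoalgebra of $H^{(n)}$ lies in an affine subbialgebra of $H$ that satisfies the left or the right strong rank condition.
\end{itemize}
\end{theorem}

\begin{proof}
If $H$ is affine, then $H$ itself serves in (b) and (c). Conversely, by Lemma~\ref{lem:controlled}, each of (b) and (c) implies the hypothesis of Proposition~\ref{prop:local}.
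\end{proof}

In particular, a Noetherian Hopf algebra that is not affine has infinitely many exceptional simple subcoalgebras in every $H^{(n)}$.

\section{Applications and the Remaining Case}\label{sec:7}

We now give sufficient conditions for affineness that make no reference to finite generation.

\begin{theorem}\label{thm:applications}
Let $H$ be a left or right Noetherian Hopf algebra over $\K$. Suppose that some $H^{(n)}$ has one of the following properties:
\begin{itemize}
\item[(a)] no simple subcoalgebra generates an algebra containing a free algebra of rank two;
\item[(b)] the simple comodules have bounded dimension;
\item[(c)] the Hopf coradical has a non-zero integral.
\end{itemize}
Then $H$ is affine. If $n=0$, then $H$ is left and right faithfully flat over every Hopf subalgebra $K$, and $K$ is Noetherian and affine.
\end{theorem}

\begin{proof}
In cases (a) and (b), $H^{(n)}$ has no exceptional simple subcoalgebra, so Theorem~\ref{thm:main} applies. In case (c), let $L$ be the Hopf coradical of $H^{(n)}$. It is Noetherian by Theorem~\ref{thm:relative} and Lemmas~\ref{lem:adjoint} and \ref{lem:acc}. So it is the closure, in itself, of a finite-dimensional subcoalgebra. By Lemmas~\ref{lem:integral} and \ref{lem:shift}, $L$ is affine. Since $H^{(n+1)}\subseteq L$, Theorem~\ref{thm:relative} shows that $H$ is affine.

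Now let $n=0$. We show that $K$ is closed. In case (a), Lemmas~\ref{lem:nofree} and \ref{lem:src} give $\overline{C}=\langle C,S(C)\rangle\subseteq K$ for each simple subcoalgebra $C$ of $K$, and Corollary~\ref{cor:glue} applies with $V=K$. In case (b), use Lemma~\ref{lem:bounded}. In case (c), $K_{[0]}$ is closed in $H_{[0]}$ by Lemma~\ref{lem:integral}, hence in $H$ by Lemma~\ref{lem:adjoint}, and Corollary~\ref{cor:glue} applies again.

So $H$ is faithfully flat over $K$ by Theorem~\ref{thm:closed}, and $K$ is Noetherian by Lemma~\ref{lem:acc}. Each of (a), (b) and (c) passes to $K$, so $K$ is affine by the first part.
\end{proof}

\begin{remark}
Conditions (a) and (b) both hold for pointed Hopf algebras, and (c) holds under the dual Chevalley property. All three hold for $\K G\otimes A$, where $G$ is a polycyclic group and $A$ is a finite-dimensional Hopf algebra. This Hopf algebra contains a free algebra of rank two when $G$ has a free subsemigroup of rank two, and it lacks the dual Chevalley property when $A$ does.
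\end{remark}

Our results also narrow down where a counterexample would have to be found.

\begin{corollary}\label{cor:reduction}
If there is a non-affine Noetherian Hopf algebra over $\K$, then there is one that is the closure of a single exceptional simple subcoalgebra.
\end{corollary}

\begin{proof}
Let $H$ be Noetherian and not affine. By Proposition~\ref{prop:local}, some simple subcoalgebra $C$ is not controlled, and it is exceptional by Lemma~\ref{lem:controlled}. The Hopf algebra $\overline{C}$ is not affine, and it is Noetherian by Lemma~\ref{lem:acc}. By transitivity, it is the closure of $C$ in itself.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:closed} and Lemmas~\ref{lem:shift} and \ref{lem:acc}, the Wu--Zhang question would follow from the statement below, which we have not been able to prove or disprove. Let $K$ be a Hopf subalgebra of a Noetherian Hopf algebra $H$, and let $U,T$ be simple $H$-comodules. If $U$ embeds in $T\otimes X$ for some $K$-comodule $X$, then $T$ embeds in $U\otimes X'$ for some $K$-comodule $X'$.
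\end{remark}

\end{document}
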